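\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{theo_nn}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Overconvergent subanalytic subsets]{A short approach to overconvergent subanalytic subsets of Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
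F.~Martin proved that the overconvergent subanalytic subsets of a strictly affinoid space are the overconvergent constructible ones, that this class is local for the Berkovich topology, and that on a quasi-smooth surface over an algebraically closed field it consists of the locally semianalytic sets. We give short proofs of these three theorems. Locality is obtained directly from the definition. The other two follow from a single criterion, which only asks one to make one of two given functions divide the other. In particular, the theorem on surfaces no longer depends on the constructibility theorem, on embedded resolution of curves, or on the factorization of functions on discs with holes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivations}
Let $k$ be a complete non-trivially valued non-archimedean field, $X$ a strictly $k$-affinoid Berkovich space, and $\B$ the closed unit disc. A subset of $X$ is \emph{semianalytic} if it can be described by finitely many inequalities between absolute values of analytic functions. It is \emph{overconvergent subanalytic} if it is the projection of a semianalytic subset of $X\times\B^n$ whose defining functions converge on a larger polydisc. Such a projection need not be semianalytic, and the basic problem is to describe it without the $n$ auxiliary variables.

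Over the $p$-adic numbers, J.~Denef and L.~van den Dries \cite{DvdD} solved the corresponding problem by allowing quotients of functions. H.~Schoutens carried their method over to overconvergent functions in rigid geometry \cite{Sch1,Sch2}. F.~Martin \cite{Mar} then showed that Schoutens' class is not local for the $G$-topology, and that the correct statements involve the Berkovich topology.

\subsection*{Results of this text}
We reprove the three main results of \cite{Mar}, namely 1.42, 1.36 and 3.12 in the numbering of the arXiv version, under their original hypotheses. The counterexamples of that paper are not revisited.

\begin{theo_nn}[\ref{local}]
A subset $S$ of $X$ is overconvergent subanalytic if and only if each point of $X$ has a strictly affinoid neighbourhood $V$ in which $S\cap V$ is overconvergent subanalytic.
\end{theo_nn}

The \emph{overconvergent constructible} sets of the next statement are those that can be described by successively adjoining quotients of functions (definition \ref{def_con}).

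\begin{theo_nn}[\ref{equiv}]
The overconvergent subanalytic subsets of $X$ are exactly its overconvergent constructible subsets.
\end{theo_nn}

\begin{theo_nn}[\ref{dim2}]
Suppose that $k$ is algebraically closed. In a good quasi-smooth strictly $k$-analytic space of dimension $2$, the overconvergent subanalytic subsets are exactly the locally semianalytic subsets.
\end{theo_nn}

\subsection*{Ideas behind the proofs}
In \cite{Mar}, the first and third theorems are deduced from the second. For surfaces this takes a further induction, along towers of spaces which may be singular. Here neither deduction is needed. Locality is formal, and the rest depends on three observations.

First, overconvergence leaves us free to choose the radii. For suitable radii, a nonzero series has a \emph{single} dominant monomial. This condition is open on the base, and under it Weierstrass preparation amounts to summing a geometric series. One auxiliary variable can then be removed locally on $X$, as soon as each defining series has a coefficient dividing all the others (proposition \ref{elim}).

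Secondly, pulling back a set does not change its number of auxiliary variables. Take a counterexample to either of the last two theorems, with as few variables as possible. If a pull-back can make one of two given functions divide the other while keeping it a counterexample, then the first observation gives a contradiction (proposition \ref{criterion}). For constructible sets, such a pull-back is provided by the definition. On a surface, we follow one point where the set is not semianalytic through successive blow-ups, and a colength decreases. Only bidiscs occur in this process.

Thirdly, to find such a point after a blow-up, we must algebraize absolute values of functions along the exceptional line. We do this one germ at a time. At a rigid point it is Weierstrass preparation again. At any other point, a nonzero germ is a power of the equation of the line times a unit, and it is enough to approximate the \emph{value} of this unit at that one point (lemma \ref{algebraization}).

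\subsection*{Organisation of the paper}
Section \ref{sec1} contains the criterion and the first two theorems. Section \ref{sec2} treats surfaces. It makes no use of constructible sets.

\subsection*{Contribution of this text}
The theorems, the notion of constructible datum and the use of the compactness of Berkovich spaces are due to Martin, whose second theorem is a geometric form of Schoutens' quantifier elimination. The plan of making one variable polynomial and eliminating it algebraically comes from \cite{DvdD}, as does the use of point blow-ups in dimension $2$. The formal arguments of \ref{formal} and \ref{local} adapt \cite[1.13--1.19]{Mar}; we observe that they apply to subanalytic sets directly. Lemma \ref{descent} is essentially \cite[3.11]{Mar}, and our proof keeps its outline. The perturbation proof of Weierstrass division (compare \cite{GR}), the substitution used in \ref{elim} (see \cite[5.2.4]{BGR}) and the decrease of colength under a blow-up (see \cite{Stacks}) are classical. All these steps are proved below, and no result of \cite{Mar} is assumed.

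What we add is the combination of the three observations above. The first replaces the theory of multiplicative units, the finiteness lemma with small remainders and the estimates that follow it \cite[1.20--1.33]{Mar}. The second replaces embedded resolution of curves and the treatment of singular towers \cite[3.7, 3.8, 3.10]{Mar}. The third replaces the construction of product neighbourhoods and the algebraization on families of discs with holes \cite[3.1--3.5]{Mar}.

Let us mention some related work. R.~Cluckers and L.~Lipshitz \cite{CL} obtain overconvergent quantifier elimination within their general theory of analytic structures. L.~Lipshitz and Z.~Robinson \cite{LR} prove a theorem on the plane for Lipshitz's larger class of subanalytic sets. Descriptions of images of another kind have been derived from flattening theorems by A.~Ducros \cite{Duc23} and M.~Ferreira-Filoramo \cite{FF}.

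\section{Overconvergent constructible subsets}
\label{sec1}

From now on, \emph{affinoid} means strictly $k$-affinoid, and $X=\M(\A)$ is an affinoid space. All radii are taken in the dense subgroup $\sqrt{|k^\times|}$ of $\mathbb{R}_{>0}$, and $\B_r$ is the closed disc of radius $r$. Norms on affinoid algebras are ultrametric and submultiplicative, with $\|1\|\le 1$. An algebra of series of polyradius $(r_1,\dots,r_n)$ carries the norm $\|\sum a_\nu T^\nu\|=\max\|a_\nu\|r_1^{\nu_1}\cdots r_n^{\nu_n}$.

Apart from the foundations of affinoid geometry \cite{BGR,Ber90,Ber93} and of commutative algebra, the only result we quote is the algebraic theorem \ref{QE}, which is also used in \cite{Mar}.

\subsection{The two classes}

\begin{defi}
A subset of $X$ is \emph{semianalytic} if it is a finite boolean combination of sets $\{|f|\le|g|\}$ with $f,g\in\A$. A \emph{presentation with $n$ variables} of a set $S\subset X$ consists of a radius $r>1$ and a semianalytic set $R\subset X\times\B_r^n$ such that $S$ is the projection of $R\cap(X\times\B^n)$. A set which has a presentation is \emph{overconvergent subanalytic}.
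\end{defi}

If $s$ is a radius, say $s^m=|\lambda|$ with $\lambda\in k$, then the set $\{|f|\le s|g|\}=\{|f^m|\le|\lambda g^m|\}$ is semianalytic.

\begin{defi}
\label{def_con}
Let $f,g\in\A$ and let $s<r$ be radii. The associated \emph{chart} of $X$ and its \emph{core} are
\[
Y=\M\bigl(\A\{r^{-1}t\}/(f-tg)\bigr)\longrightarrow X,
\qquad
Y^\circ=\{g\ne0,\ |f|\le s|g|\}\subset Y.
\]
The core maps bijectively onto the subset of $X$ defined by the same conditions. A \emph{constructible datum} is a composite $\varphi\colon X_m\to\dots\to X_0=X$ of $m\ge0$ charts, together with a semianalytic set $R\subset X_m$ whose image in $X_i$ lies in $X_i^\circ$ for $1\le i\le m$. A finite union of such sets $\varphi(R)$ is \emph{overconvergent constructible}.
\end{defi}

\begin{rem}
These are the classes of \cite[1.8, 1.16]{Mar}. There the outer radii $r$ may be any real numbers, but decreasing them slightly does not change the sets described. Semianalytic conditions are also allowed on each $X_i$, but they can be pulled back to $X_m$.
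\end{rem}

\begin{lemma}
\label{formal}
Let $\cC$ be the class of overconvergent subanalytic sets, or that of overconvergent constructible sets.
\begin{enumerate}
\item The class $\cC$ contains the semianalytic sets. It is stable under finite unions, intersections with semianalytic sets, and inverse images by morphisms of affinoid spaces. The pull-back of a presentation is a presentation of the inverse image, with the same number of variables.
\item If $Z$ is a closed analytic subspace of $X$, then $\cC_Z\subset\cC_X$.
\item If $\varphi\colon Y\to X$ is a chart and $S\in\cC_Y$, then $\varphi(S\cap Y^\circ)\in\cC_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A fibre product of affinoid spaces maps onto the fibre product of the underlying sets. Hence taking images commutes with base change, which proves the assertions on inverse images. Two presentations can be given the same $n$ and $r$, by adding unused variables and decreasing a radius, and this settles unions. The rest is immediate.

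(2) Lift, one after the other, the functions occurring in a presentation or a constructible datum over $Z$, and add the equations of $Z$ to the definition of $R$.

(3) For constructible sets, append $\varphi$ to the data. For subanalytic sets, let $s<r$ be the radii of the chart. Choose $m\ge1$ and $\lambda,c\in k^\times$ with $|\lambda|=s^m$ and $|c|r\le1$, and put $\rho=(r/s)^m>1$. The map $t\mapsto(ct,t^m/\lambda)$ is a closed immersion $\B_r\to\B_\rho^2$ which sends $\B_s$ into $\B^2$. Thus $Y$ is a closed subspace of $X\times\B_\rho^2$, with $Y^\circ\subset X\times\B^2$. By (1) and (2), $S\cap Y^\circ$ has a presentation over $X\times\B_\rho^2$. Counting the two coordinates of $\B_\rho^2$ among the variables, and decreasing the radii to a common value $>1$, we get a presentation of $\varphi(S\cap Y^\circ)$.
\end{proof}

\subsection{Locality}

\begin{theo}
\label{local}
A set $S\subset X$ is overconvergent subanalytic if and only if each point of $X$ has an affinoid neighbourhood $V$ in which $S\cap V$ is overconvergent subanalytic. The same holds for overconvergent constructible sets.
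\end{theo}

\begin{proof}
Let $\cC$ be either class. For necessity, take $V=X$. Conversely, let $V$ be an affinoid neighbourhood of $x$ with $S\cap V\in\cC_V$. By the definition of the topology of $X$, it contains a Laurent domain
\[
W=\{|f_i|\le r_i|g_i|,\ 1\le i\le m\},
\]
where for each $i$ one of $f_i,g_i\in\A$ equals $1$ and the inequality is strict at $x$. Choose radii $s_i<r_i$ with $|f_i(x)|<s_i|g_i(x)|$. Then $U=\{|f_i|\le s_i|g_i|,\ 1\le i\le m\}$ is a neighbourhood of $x$ on which no $g_i$ vanishes. The inclusion $W\to X$ is the composite of the $m$ charts given by $(f_i,g_i,s_i,r_i)$. We have $S\cap W\in\cC_W$ by lemma \ref{formal}(1), so $m$ applications of lemma \ref{formal}(3) give $S\cap U\in\cC_X$. Finitely many such $U$ cover the compact space $X$, whence $S\in\cC_X$.
\end{proof}

\subsection{Weierstrass preparation}

We only need series with one dominant monomial.

\begin{lemma}
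\label{weierstrass}
Let $\cB$ be an affinoid algebra, and let $g\in\cB\{s^{-1}t\}$ satisfy $\|g-t^d\|<s^d$. Then the $\cB$-module $\cB\{s^{-1}t\}/(g)$ is generated by the $t^i$ with $0\le i<d$, and there is $P\in\cB[t]$ such that $|g|=|P|$ on $\M(\cB)\times\B_s$.
\end{lemma}

\begin{proof}
The operator $\tau(\sum h_it^i)=\sum_{i\ge d}h_it^{i-d}$ has norm at most $s^{-d}$. So the operator
\[
L(q)=\tau(qg)=q+\tau\bigl(q(g-t^d)\bigr)
\]
satisfies $\|L-\mathrm{id}\|<1$. By the geometric series, it is invertible and $\|L^{-1}-\mathrm{id}\|<1$. Given a series $h$, put $q=L^{-1}\tau(h)$. Then $\tau(h-qg)=0$, that is, $h-qg$ is a polynomial of degree $<d$. For $h=t^d$ we have $q=L^{-1}(1)$, so $\|q-1\|<1$ and $|q|=1$ everywhere. Take $P=qg$.
\end{proof}

Polynomial variables are removed by the following form of quantifier elimination for algebraically closed non-trivially valued fields.

\begin{theo}[{\cite{Rob,Wei}; see \cite[2.5]{Duc03}}]
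\label{QE}
Let $\cB$ be an affinoid algebra, and let $R\subset\M(\cB)\times\B$ be a finite boolean combination of sets $\{|P|\le|Q|\}$ with $P,Q\in\cB[t]$. Then the projection of $R$ to $\M(\cB)$ is semianalytic.
\end{theo}

Indeed, $z$ lies in the projection exactly when the conditions defining $R$ have a solution with $|t|\le1$ in some complete algebraically closed extension of $\mathcal{H}(z)$. Quantifier elimination expresses this by inequalities between fixed polynomials in the values at $z$ of the coefficients.

\begin{prop}
\label{elim}
Let $S\subset X$ have a presentation $(r,R)$ with $n\ge1$ variables, where $R$ is defined by inequalities between $f_1,\dots,f_m\in\A\{r^{-1}T_1,\dots,r^{-1}T_n\}$. Suppose that each $f_j$ has a coefficient $a_j$ which divides all its coefficients. Then each $x\in X$ has an affinoid neighbourhood $V$ in which $S\cap V$ has a presentation with $n-1$ variables.
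\end{prop}

\begin{proof}
The ideal $a_j\A$ is closed. By the open mapping theorem, there is a constant $C$ such that each of its elements $b$ can be written $a_jb'$ with $\|b'\|\le C\|b\|$. Hence $f_j=a_jg_j$, where $g_j=\sum g_{j,\nu}T^\nu$ converges on $X\times\B_r^n$, and we may take one coefficient of $g_j$ equal to $1$.

\emph{Step 1: a dominant monomial at $x$.}
Let $F$ be the finite set of $\nu\in\N^n$ such that $|g_{j,\nu}(x)|r^{\nu_1+\dots+\nu_n}\ge1$ for some $j$. Put $e_i=N^{n-i}$, where the integer $N$ is so large that $\nu\mapsto e\cdot\nu=\sum e_i\nu_i$ is injective on $F$. Choose a radius $s>1$ with $s^{e_i}\le r$ for all $i$. For each $j$, consider the numbers
\[
|g_{j,\nu}(x)|\,s^{e\cdot\nu}\qquad(\nu\in\N^n).
\]
At least one of them is $\ge1$, and those with $\nu\notin F$ are $<1$. By avoiding finitely many values of $s$, we arrange that the nonzero ones with $\nu\in F$ are distinct. The maximum is then reached at a single index $\mu_j$. Put $c_j=g_{j,\mu_j}$ and $d_j=e\cdot\mu_j$.

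\emph{Step 2: a dominant monomial near $x$.}
Shrink $X$ around $x$ so that the $c_j$ are invertible. After shrinking further, we claim that
\begin{equation}
\label{dominant}
\|g_j/c_j-T^{\mu_j}\|<s^{d_j}\qquad\text{for the polyradius }(s^{e_1},\dots,s^{e_n}).
\end{equation}
Only finitely many terms $wT^\nu$ of $g_j/c_j-T^{\mu_j}$ have norm $\ge s^{d_j}$. For each of them, step 1 provides a radius $\varepsilon$ with $|w(x)|<\varepsilon<s^{d_j-e\cdot\nu}$. Replace $X$ by the neighbourhood $\{|w|\le\varepsilon\}$ of $x$, and give its algebra $\A\{\varepsilon^{-1}z\}/(z-w)$ the quotient norm. Now $\|w\|\le\varepsilon$ and no norm has increased. This proves the claim.

\emph{Step 3: elimination.}
Choose a radius $\rho$ with $1<\rho<s$, and let $\cB=\A\{\rho^{-1}U_1,\dots,\rho^{-1}U_{n-1}\}$. Consider the substitution
\[
\sigma(T_i)=U_i+t^{e_i}\quad(i<n),\qquad\sigma(T_n)=t.
\]
Since $\rho<s^{e_i}$, it maps series of polyradius $(s^{e_1},\dots,s^{e_n})$ to $\cB\{s^{-1}t\}$ without increasing norms, and $\|\sigma(T^{\mu_j})-t^{d_j}\|<s^{d_j}$. Together with \eqref{dominant}, this gives $\|\sigma(g_j/c_j)-t^{d_j}\|<s^{d_j}$. By lemma \ref{weierstrass}, there are $P_j\in\cB[t]$ with $|\sigma(f_j)|=|a_jc_jP_j|$.

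The inverse image of $R$ in $\M(\cB)\times\B$ is therefore defined by polynomials in $t$. By theorem \ref{QE}, its projection $R'$ to $\M(\cB)=X\times\B_\rho^{n-1}$ is semianalytic. Finally, $\sigma$ induces an automorphism of $X\times\B^n$ over $X$, so $(\rho,R')$ is a presentation of $S$.
\end{proof}

\subsection{Equivalence of the two notions}

Two elements of a ring are called \emph{comparable} if one of them divides the other. Ring homomorphisms preserve this property.

\begin{prop}
\label{criterion}
Let $\cX$ be a class of affinoid spaces, stable under passing to affinoid domains. For each $X\in\cX$, let $\cP_X$ be a family of subsets of $X$. Assume the following for all $X\in\cX$ and $S\subset X$.
\begin{enumerate}[(a)]
\item If $S$ is semianalytic, then $S\in\cP_X$.
\item If each point of $X$ has an affinoid neighbourhood $V$ with $S\cap V\in\cP_V$, then $S\in\cP_X$.
\item If $S\notin\cP_X$ and $a,b\in\cO(X)$, there is a morphism $\varphi\colon Y\to X$ with $Y\in\cX$ such that $\varphi^{-1}(S)\notin\cP_Y$ and $a,b$ become comparable in $\cO(Y)$.
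\end{enumerate}
Then for all $X\in\cX$, every overconvergent subanalytic subset of $X$ belongs to $\cP_X$.
\end{prop}

\begin{proof}
Otherwise, choose a counterexample $(X,S)$ and a presentation of $S$ with the least possible number $n$ of variables. By (a), $n\ge1$. Let $f_1,\dots,f_m$ be the series occurring in this presentation. Since $\cO(X)$ is Noetherian, the ideal generated by the coefficients of $f_j$ is generated by a finite nonempty set $G_j$ of coefficients.

Apply (c) successively to all pairs in each $G_j$, pulling back the presentation each time. We obtain a counterexample with the same $n$ in which any two elements of $G_j$ are comparable. Some element of $G_j$ then divides all the coefficients of $f_j$. By proposition \ref{elim} and the minimality of $n$, each point has an affinoid neighbourhood $V$ with $S\cap V\in\cP_V$. This contradicts (b).
\end{proof}

\begin{theo}
\label{equiv}
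A subset of an affinoid space is overconvergent subanalytic if and only if it is overconvergent constructible.
\end{theo}

\begin{proof}
Constructible sets are subanalytic, by lemma \ref{formal}(1) and repeated use of lemma \ref{formal}(3). For the converse, we apply proposition \ref{criterion} to all affinoid spaces and their overconvergent constructible subsets. Condition (a) is clear, and (b) is theorem \ref{local}.

For (c), let $Z=\M(\A/(a,b))$, and let $Y_1,Y_2$ be charts with $s=1$ and $(f,g)=(a,b)$, $(b,a)$ respectively. On each of these three spaces, $a$ and $b$ are comparable. Moreover $X$ is covered by $Z$ and the images of $Y_1^\circ$ and $Y_2^\circ$. If the three inverse images of $S$ were constructible, then $S$ would be constructible by lemma \ref{formal}.
\end{proof}

\begin{cor}
The complement of an overconvergent subanalytic set is overconvergent subanalytic.
\end{cor}

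\begin{proof}
Conditions (a)--(c) hold for constructible sets, hence also for their complements. So every overconvergent subanalytic set has a constructible complement.
\end{proof}

\section{Overconvergent subanalytic subsets in dimension two}
\label{sec2}

We now take $k$ algebraically closed. By a \emph{surface} we mean an affinoid space whose local rings at rigid points are regular of dimension $\le2$; equivalently, its algebra is regular of dimension $\le2$. An affinoid domain of a surface is a surface.

A subset $S$ of a good strictly $k$-analytic space is \emph{semianalytic at $x$} if $S\cap V$ is semianalytic in some affinoid neighbourhood $V$ of $x$. This depends only on the germ of $S$ at $x$. The set $S$ is \emph{locally semianalytic} if it is semianalytic at every point. Following \cite[1.43]{Mar}, we call $S$ \emph{overconvergent subanalytic} if it is so in an affinoid neighbourhood of every point. By theorem \ref{local}, this agrees with the previous definition on affinoid spaces.

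\begin{rem}
\label{nonrigid}
Let $y$ be a non-rigid point of a surface $Y$. Any two germs at $y$ come from the algebra $\cB$ of an affinoid neighbourhood. The kernel $\mathfrak{p}\subset\cB$ of $y$ is not maximal, so $\cB_{\mathfrak{p}}$ is a field or a discrete valuation ring. As $\cB\to\cO_{Y,y}$ factors through $\cB_{\mathfrak{p}}$, the two germs are comparable. If $Y$ is a disc, the same argument shows that $\cO_{Y,y}$ is a field.
\end{rem}

\subsection{Algebraization of germs}

Let $D'=\M(k\{u,t\})$, and let $E\subset D'$ be the disc $\{u=0\}$. We write $\cO_y$ for the local ring of $D'$ at a point $y\in E$, and $\Lambda=\bigcup_{\varepsilon}k\{\varepsilon^{-1}u\}$ for the ring of convergent series in $u$.

\begin{lemma}
\label{algebraization}
Let $y\in E$.
\begin{enumerate}
\item Suppose that $y$ is rigid, and that the restriction to $E$ of $g\in\cO_y$ vanishes to finite order $d\ge0$ at $y$. Then the $\Lambda$-module $\cO_y/(g)$ is generated by the $t^i$ with $0\le i<d$, and $|g|=|P|$ near $y$ for some $P\in\Lambda[t]$.
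\item For any $y$ and any $h\in\cO_y$, there are $P,Q\in\Lambda[t]$ such that $Q(y)\ne0$ and $|h|=|P/Q|$ near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After translating $t$ and multiplying $g$ by a constant, $y$ is the origin and $g=t^d+t^{d+1}g_1+ug_2$ with $g_1,g_2\in\cO_y$. If $s$ is small, and then $\varepsilon$ is small, we have $\|g-t^d\|<s^d$ in $k\{\varepsilon^{-1}u\}\{s^{-1}t\}$. These bidiscs form a basis of neighbourhoods of $y$, so lemma \ref{weierstrass} gives both assertions.

(2) We may assume $h\ne0$. By Krull's intersection theorem in the Noetherian local ring $\cO_y$, we can write $h=u^mg$, where $g$ has nonzero image in $\cO_y/(u)=\cO_{E,y}$. It suffices to treat $g$. If $y$ is rigid, use (1). Otherwise $\cO_{E,y}$ is a field, so $g(y)\ne0$. Since $k(t)$ is dense in $\mathcal{H}(y)$, there is $P/Q\in k(t)$ such that $|g-P/Q|<|g|$ at $y$. This inequality persists on a neighbourhood of $y$, and there it forces $|g|=|P/Q|$.
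\end{proof}

\subsection{Blowing up}

Let $D=\M(k\{u,v\})$, and let $(\cO_0,\m)$ be its local ring at the origin. The blow-up of the origin is described by the two maps
\[
\beta_1,\beta_2\colon D'\to D,\qquad\beta_1(u,t)=(u,ut),\qquad\beta_2(u,t)=(ut,u).
\]
They differ by the exchange of the coordinates of $D$.

\begin{lemma}
\label{descent}
Let $S\subset D$. If $\beta_1^{-1}(S)$ and $\beta_2^{-1}(S)$ are semianalytic at every point of $E$, then $S$ is semianalytic at the origin.
\end{lemma}

\begin{proof}
Let $y\in E$. By lemma \ref{algebraization}(2), after clearing denominators, $\beta_1^{-1}(S)$ is defined on an open neighbourhood $W_y$ of $y$ by inequalities between elements of $\Lambda[t]$. By the definition of the topology of $D'$, we may take $W_y$ itself to be defined by finitely many strict inequalities between elements of $k[u,t]$.

Finitely many $W_y$ cover $E$. The complement of their union is compact and $u$ does not vanish on it, so they cover $\{|u|\le\varepsilon\}$ for small $\varepsilon$. Decreasing $\varepsilon$, we find that $\beta_1^{-1}(S)\cap\{|u|\le\varepsilon\}$ is a finite boolean combination of sets $\{|P|\le|Q|\}$ with $P,Q\in k\{\varepsilon^{-1}u\}[t]$.

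Now $\beta_1$ identifies $D'\setminus E$ with $\Omega_1=\{u\ne0,\ |v|\le|u|\}$, through $t=v/u$. On $\Omega_1\cap\B_\varepsilon^2$, the inequality $|P|\le|Q|$ reads
\[
|u^NP(u,v/u)|\le|u^NQ(u,v/u)|,
\]
and for large $N$ both functions lie in $k\{\varepsilon^{-1}u\}[v]$. Thus $S\cap\Omega_1\cap\B_\varepsilon^2$ is semianalytic in $\B_\varepsilon^2$ for all small $\varepsilon$. By symmetry, the same holds with $\Omega_2=\{v\ne0,\ |u|\le|v|\}$. The only point outside $\Omega_1\cup\Omega_2$ is the origin, which is a semianalytic set.
\end{proof}

\begin{lemma}
\label{colength}
Let $a,b\in\m$ be such that $\cO_0/(a,b)$ has finite dimension over $k$. Let $\beta\in\{\beta_1,\beta_2\}$, and let $y\in E$ be rigid. Then $\beta^*a=u^da'$ and $\beta^*b=u^db'$ for some $d\ge1$ and $a',b'\in\cO_y$ with
\[
\dim_k\cO_y/(a',b')<\dim_k\cO_0/(a,b).
\]
\end{lemma}

\begin{proof}
By symmetry, take $\beta=\beta_1$. Let $d\ge1$ be the largest integer with $a,b\in\m^d$, and say $a\notin\m^{d+1}$. Since $\m\cO_y=u\cO_y$, the formula $h'=\beta^*h/u^d$ defines an $\cO_0$-linear map $\m^d\to\cO_y$.

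If $a_d(u,v)$ is the homogeneous part of degree $d$ of $a$, then $a'$ restricts on $E$ to the nonzero polynomial $a_d(1,t)$. This polynomial vanishes to order at most $d$ at $y$. By lemma \ref{algebraization}(1), $\cO_y/(a')$ is generated over $\Lambda\subset\cO_0$ by the elements $t^i=(u^{d-i}v^i)'$ with $0\le i<d$. So $h\mapsto h'$ induces a surjection $\m^d/(a,b)\to\cO_y/(a',b')$, whose source is a proper subspace of $\cO_0/(a,b)$.
\end{proof}

\begin{theo}
\label{dim2}
Let $k$ be algebraically closed, and let $X$ be a good quasi-smooth strictly $k$-analytic space of dimension $2$. A subset of $X$ is overconvergent subanalytic if and only if it is locally semianalytic.
\end{theo}

\begin{proof}
Locally semianalytic sets are overconvergent subanalytic by definition. The converse is local, and the affinoid domains of $X$ are surfaces. So it suffices to apply proposition \ref{criterion} to surfaces and their locally semianalytic subsets. Conditions (a) and (b) are clear.

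To check (c), let $X$ be a surface, $S\subset X$ a set which is not locally semianalytic, and $a,b\in\cO(X)$. Call a pair $(\varphi\colon Y\to X,\ y\in Y)$ \emph{bad} if $Y$ is a surface and $\varphi^{-1}(S)$ is not semianalytic at $y$. There is a bad pair with $\varphi=\mathrm{id}$. It is enough to find a bad pair for which $a$ and $b$ become comparable in $\cO_{Y,y}$, since we can then shrink $Y$ around $y$.

Suppose there is none. Then for every bad pair, $y$ is rigid by remark \ref{nonrigid}. Moreover the regular local ring $\cO_{Y,y}$ has dimension $2$, as it is not a valuation ring. This ring is factorial, so by extracting a greatest common divisor we can write
\[
\varphi^*a=ca_0,\qquad\varphi^*b=cb_0,\qquad\delta=\dim_k\cO_{Y,y}/(a_0,b_0)<\infty.
\]
Among all bad pairs and all factorizations of this form, choose one with $\delta$ minimal. Neither $a_0$ nor $b_0$ is a unit, because $\varphi^*a$ and $\varphi^*b$ are not comparable.

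By the implicit function theorem, we may shrink $Y$ and assume that $(Y,y)=(D,0)$. Lemma \ref{descent} gives $\beta\in\{\beta_1,\beta_2\}$ and $y'\in E$ such that $(\varphi\circ\beta,y')$ is bad. In particular $y'$ is rigid. Lemma \ref{colength}, applied to $a_0$ and $b_0$, now gives a factorization at $y'$ with common factor $u^d\beta^*c$ and with a smaller $\delta$. This contradiction proves (c).
\end{proof}

\end{document}
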